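\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}

\begin{document}

\title{On the continuous extensions of the Levi-Civita solutions with
cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extendibility of the Levi-Civita solutions with cosmological constant is
decided for all values of the parameters, under the sole assumption that the
extended metric is continuous. An extension exists if and only if the solution
ends at a horizon or at an axis whose angle is exactly $2\pi$. In particular,
no solution of Petrov type $I$ can be extended. In the extendible cases the
analytic extensions, among them the black membranes, admit no further
continuous extension. The main tool is a general estimate: in an averaged
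sense, a Killing vector grows more slowly than any inverse power of the
distance to the boundary of a continuous extension. It requires no causality
condition, and applies also to rotating and higher-dimensional solutions.
\end{abstract}

\maketitle

\noindent PACS numbers: 04.20.Jb; 04.20.Dw; 04.20.Gz.

\section{Introduction}

In 1999, da Silva, Wang, Paiva and Santos \cite{SWPS} studied the Levi-Civita
solutions with cosmological constant (LCC), which are due to Linet and Tian
\cite{LT}. They found that the curvature stays finite at one of the radial ends
for only five values of the mass parameter $\sigma$, all of Petrov type $D$.
They extended some of these solutions to black holes with plane symmetry, which
they called black membranes. A divergent curvature, however, excludes only
$C^2$ extensions, and a finite curvature does not guarantee any extension. Here
we shall require only that the extended metric be continuous, and prove that an
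extension exists exactly when the solution ends at a horizon or at an axis
without angle defect.

At this regularity the curvature is not available. Sbierski \cite{Sb} proved
that the Schwarzschild spacetime has no continuous extension, and his method,
which exploits the divergence of the norm of $\partial_t$, was developed for
the Kasner cosmologies \cite{Mi} and for warped-product black holes
\cite{Mo,Gu1}. These proofs use global hyperbolicity near a spacelike
singularity. Gunara's proof for the Kerr ring \cite{Gu2} uses closed causal
curves. Neither approach applies to the LCC singularities, which are timelike
and lie in a static spacetime with a global time function. Timelike geodesic
completeness is also an obstruction, by Galloway, Ling and Sbierski \cite{GLS}
and, without global hyperbolicity, by Minguzzi and Suhr \cite{MS}. This settles
the repulsive case $\sigma<0$, $\Lambda\le0$, but all the other LCC solutions
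have incomplete timelike geodesics. From \cite{GLS,MS} we take the idea of
maximizing length in a chart of the extension, and we combine it with the
conservation laws of the Killing vectors.

In Sec.~II we describe the ends of the LCC solutions and list those that can be
extended. Sec.~III contains the general estimate for Killing vectors. We apply
it to the curvature singularities in Sec.~IV and to the conical singularities
in Sec.~V. In Sec.~VI we show that the analytic extensions are maximal and
complete the classification, and in Sec.~VII we summarize the results.

\section{The Ends of the Levi-Civita Solutions with Cosmological Constant}

In signature $(-+++)$ the solutions of \cite{SWPS} read
\begin{equation}\label{lcc}
ds^2=dr^2-a_0^2\,dt^2+a_1^2\,dz^2+C^{-2}a_2^2\,d\varphi^2,\qquad
a_i=Q^{1/3}P^{\,p_i-1/3},
\end{equation}
where $C>0$, $\sigma\in\R$, $\alpha^2=3\Lambda$, and
\begin{equation}\label{PQ}
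Q=\frac{\sin\alpha r}{\alpha},\qquad P=\frac2\alpha\tan\frac{\alpha r}2,\qquad
(p_0,p_1,p_2)=\frac{\big(2\sigma,\;2\sigma(2\sigma-1),\;1-2\sigma\big)}
{4\sigma^2-2\sigma+1}.
\end{equation}
The functions are hyperbolic for $\Lambda<0$, and $P=Q=r$ for $\Lambda=0$. We
take $t\in\R$ and $0<r<r_g$, where $r_g=\pi/\alpha$ for $\Lambda>0$ and
$r_g=\infty$ otherwise. The coordinates $z$ and $\varphi$ have periods
$\ell_z,\ell_\varphi\in(0,\infty]$, an infinite period meaning no
identification. This includes the cylindrical case $\ell_z=\infty$,
$\ell_\varphi=2\pi$, the planar case, and the toroidal case considered in
\cite{GP,TZ}.

A {\em continuous extension} of a connected Lorentzian manifold $M$ is a $C^1$
isometric embedding of $M$ onto a proper open subset of a connected Hausdorff
manifold with a continuous Lorentzian metric. No field equation, symmetry or
causality condition is imposed on it. If there is none, $M$ is
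{\em $C^0$-inextendible}.

The exponents satisfy $\sum p_i=\sum p_i^2=1$. Hence either one of them is
negative, or they are a permutation of $(1,0,0)$. We shall speak of a
{\em Kasner end} in the first case and of a {\em flat end} in the second, and
denote by $\rho$ the radial distance to the end.

\subsection{The end $r=0$}

Here $\rho=r$ and $a_i\approx\rho^{p_i}$. The end is flat only for
$\sigma=1/2$, with exponents $(1,0,0)$, and for $\sigma=0$, with exponents
$(0,0,1)$.

\subsection{The end $r=r_g$ for $\Lambda>0$}

With $\rho=r_g-r$ we have $Q(r)=Q(\rho)$ and $P(r)=4/[\alpha^2P(\rho)]$, so that
\begin{equation}\label{refl}
a_i=(2/\alpha)^{2p_i-2/3}\,Q(\rho)^{1/3}P(\rho)^{\bar p_i-1/3},\qquad
\bar p_i=\tfrac23-p_i .
\end{equation}
The exponents $\bar p_i$ obey the same two relations. The end is flat only for
$\sigma=-1/2,\,1/4,\,1$, where they are $(1,0,0)$, $(0,1,0)$, $(0,0,1)$,
respectively. In particular, a solution has at most one flat end.

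\subsection{Horizons and cones}

A flat end at which the exponent $1$ belongs to $t$ is a horizon, across which
the metric extends analytically (see \cite{SWPS} and Sec.~VI). We call the
other flat ends {\em conical}. Near such an end, after constant rescalings of
the coordinates,
\begin{equation}\label{cone}
ds^2=d\rho^2+a^2P(\rho)^2d\theta^2+a^2(-dt^2+dw^2),\qquad
a=\cos^{2/3}(\alpha\rho/2),
\end{equation}
and the period $\Theta\in(0,\infty]$ of $\theta$ is
\begin{equation}\label{Theta}
\Theta=\frac{\ell_\varphi}{C}\quad(\sigma=0),\qquad
\Theta=\Big(\frac{3\Lambda}4\Big)^{2/3}\ell_z\quad(\sigma=1/4),\qquad
\Theta=\Big(\frac{3\Lambda}4\Big)^{2/3}\frac{\ell_\varphi}{C}\quad(\sigma=1).
\end{equation}
Put $\zeta=\rho e^{i\theta}$ and $f=(t,w,{\rm Re}\,\zeta,{\rm Im}\,\zeta)$. In
the local coordinates $f$ the metric is analytic up to $\zeta=0$. It equals
$\eta+O(\rho^2)$, where $\eta$ is the Minkowski metric, and its Christoffel
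symbols are $O(\rho)$. If $\Theta=2\pi$, the axis $\rho=0$ can therefore be
added. For any $\Theta$, in a fixed small collar $\rho\le\rho_0$, we have
\begin{equation}\label{speed}
|df|\le c\,|dt|\ \ \hbox{on causal curves},\qquad
|\dot f|\le c\,|E|\ \ \hbox{on unit timelike geodesics},
\end{equation}
where $E=a^2\dot t$ is the conserved energy. Here and below, $c$ denotes
positive constants that may change from line to line.

Thus an analytic extension exists in the following cases:
\begin{equation}\label{list}
\begin{array}{ll}
\hbox{horizon:}&\sigma=1/2;\quad\hbox{or}\quad\sigma=-1/2,\ \Lambda>0;\\[2pt]
\hbox{regular axis:}&\sigma=0,\ \Theta=2\pi;\quad\hbox{or}\quad
\sigma\in\{1/4,1\},\ \Lambda>0,\ \Theta=2\pi .
\end{array}
\end{equation}
We shall prove that in no other case is there even a continuous one.

\section{Killing Vectors at the Boundary of a Continuous Extension}

In this section $(M,g)$ is any connected smooth Lorentzian manifold of
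dimension $n\ge2$, and $\xi=(\xi_1,\dots,\xi_k)$ is a finite list of Killing
vectors on it. For a unit timelike vector $u$, of either time orientation, let
$L(u)\in(0,\infty]$ be the proper time for which the geodesic with initial
velocity $u$ exists. Put
\begin{equation}
|v|_u^2=g(v,v)+2g(u,v)^2,\qquad N(u)=1+\sum_a|\xi_a|_u .
\end{equation}
Since $|\cdot|_u$ is the Euclidean norm in the rest frame of $u$,
\begin{equation}\label{Nbound}
|g(\xi_a,u)|\le N(u),\qquad |g(\xi_a,\xi_b)|\le N(u)^2 .
\end{equation}
We assume that $M$ has a continuous extension, and shall find geodesics for
which $L$ is smaller than any inverse power of $N$.

\subsection{Rescaling and maximizing curves}

Take a chart of the extension around a boundary point of $M$, and a point of
$M$ close to that point. The largest open coordinate ball about it that is
contained in $M$ touches the boundary of $M$. At the point of contact some
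timelike vector points strictly into the ball. After an affine change of the
coordinates $x=(x^0,x')$, the point of contact is $0$, the metric there is
$\eta$, and $M$ contains all points near $0$ of an open convex cone
\begin{equation}
\Omega=\{\,|x'|<-\kappa x^0\},\qquad 0<\kappa<1 .
\end{equation}
We keep the metric on a small ball about $0$, and continue it to a continuous
metric on $\R^n$ that is uniformly close to $\eta$. We may then assume that
causal vectors satisfy $|v'|\le2|v^0|$, and that nonzero vectors with
$|v'|\le|v^0|/2$ are timelike. We call a causal vector future directed if
$v^0>0$.

For $\lambda>0$ define the components $g_\lambda(x)=g(\lambda x)$ and
$\xi_\lambda(x)=\xi(\lambda x)$. Let $M_\lambda$ be the set of $x$ for which
$\lambda x$ lies in $M$ and in the small ball. Then $\xi_\lambda$ is a list of
Killing vectors of $(M_\lambda,g_\lambda)$, and $g$-lengths are $\lambda$ times
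$g_\lambda$-lengths. As $\lambda\to0$, $g_\lambda\to\eta$ locally uniformly,
and every compact subset of $\Omega$ eventually lies in $M_\lambda$, whereas
$0\notin M_\lambda$.

Let $\tau_\lambda(x,y)$ be the supremum of the $g_\lambda$-lengths of future
causal curves in $\R^n$ from $x$ to $y$, and zero if there is none. Let
$\tau_0$ and $\ll$ be the time separation and the chronological relation of
$\eta$, and put $e(x,y)=(y-x)/\tau_0(x,y)$ for $x\ll y$. We use three known
facts.
\begin{itemize}
\item[(i)] In a globally hyperbolic spacetime with a continuous metric, such as
$(\R^n,g_\lambda)$, causally related points are joined by a causal curve of
maximal length, a {\em maximizer} \cite{Sa,GLS}.
\item[(ii)] Where the metric is smooth, a maximizer is a causal geodesic up to
parametrization \cite{Min}.
\item[(iii)] A real function on $\R^n$ that is monotone in each variable is
measurable and almost everywhere differentiable \cite{CC}.
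\end{itemize}

Straight segments give $\tau_\lambda\ge\tau_0-o(1)$ for $x\ll y$. For any
$\epsilon>0$ and small $\lambda$, causal vectors based in a given bounded
region satisfy $-g_\lambda(v,v)\le(1+\epsilon)^2(v^0)^2-|v'|^2$. Comparison
with this constant metric gives $\tau_\lambda\le\tau_0+o(1)$. If $z$ is a limit
of points on maximizers from $x$ to $y$, it lies causally between them for
$\eta$, and $\tau_0(x,z)+\tau_0(z,y)\ge\tau_0(x,y)$. So $z$ lies on the segment
$[x,y]$, and the lengths of both pieces converge. Thus, uniformly for $(x,y)$
in compact subsets of $\{x\ll y\}$,
\begin{equation}\label{straight}
\tau_\lambda(x,y)=\tau_0(x,y)+o(1),\qquad \gamma(s)=x+s\,e(x,y)+o(1),
\end{equation}
where $\gamma(s)$ is any point of a maximizer at which the accumulated length
is $s$. In particular, by convexity, maximizers between given points of
$\Omega$ eventually lie in $M_\lambda$.

We also need their tangents. Fix $y$ and put $h=\tau_\lambda(\cdot,y)$. This
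function is monotone along all directions with $|v'|\le v^0/2$, so by (iii), in
a basis of such directions, it is differentiable almost everywhere. (For the
same reason $\tau_\lambda$ is almost everywhere differentiable on $\R^{2n}$.)
Let $x$ be a point of differentiability with $h(x)>0$, and write
$\|v\|=\sqrt{-g_\lambda(v,v)}$. Prolonging a maximizer by a short segment
ending at $x$ gives
\begin{equation}\label{dh}
-dh(v)\ge\|v\|\qquad\hbox{for all future causal } v .
\end{equation}
If $x\in M_\lambda$, then by (ii) a maximizer from $x$ to $y$ has an initial
tangent $v_0\ne0$, and equality holds in Eq.~(\ref{dh}) for $v_0$. This vector
cannot be null. Otherwise, on $v_0+\epsilon v$ with $v$ future timelike, the
left-hand side would be $O(\epsilon)$ and the right-hand side at least
$c\sqrt\epsilon$. So $v_0$ is an interior minimum of $-dh(v)-\|v\|$, and the
unit initial tangent $u_\lambda(x,y)$ is determined by
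$dh=g_\lambda(u_\lambda,\cdot)$.

Now use polar coordinates $x=y-se$, with $e$ in a compact set of future
$\eta$-unit vectors and $0<s_1\le s\le s_2$. For small $\lambda$ the function
$h$ is nondecreasing in $s$, so for almost every $e$
\begin{equation}
\int_{s_1}^{s_2}-dh(e)\,ds\le h(y-s_2e)-h(y-s_1e)=s_2-s_1+o(1).
\end{equation}
By Eq.~(\ref{dh}) the integrand is at least $1-o(1)$. Hence it tends to $1$ in
$L^1$. Thus $-g_\lambda(u_\lambda,e)\to1$ in measure, and since $u_\lambda$ is
a unit timelike vector, this forces $u_\lambda\to e$ in measure. The same
argument applies to final tangents, and Fubini's theorem passes from a fixed
endpoint to pairs of endpoints. We have shown:

\result{Proposition 1}{For each $y$, $u_\lambda(x,y)\to e(x,y)$ in measure on
compact subsets of $\{x\in\Omega:\,x\ll y\}$. The initial and the final unit
tangents of the maximizers both tend to $e(x,y)$ in measure on compact subsets
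of $\{(x,y)\in\Omega^2:\,x\ll y\}$.}

\subsection{The limit of the Killing vectors}

Suppose that $\xi$ is not identically zero. It then vanishes only on a set of
measure zero, because a Killing vector is linear in normal coordinates about a
zero. We write $|\xi|$ for the Euclidean norm of all its components.

Take any sequence $\lambda\to0$. By Proposition 1 we may pass to a subsequence
along which both tangents converge for almost every timelike separated pair in
$\Omega$. Call such pairs {\em regular}. The product of a Killing vector with
the unit tangent of a geodesic is constant. For a regular pair this gives
\begin{equation}\label{cons}
\big[\eta(y-x,\cdot)+o(1)\big]\big(\xi_\lambda(x)\big)
=\big[\eta(y-x,\cdot)+o(1)\big]\big(\xi_\lambda(y)\big),
\end{equation}
where the two terms $o(1)$ are covectors tending to zero.

We choose a countable dense set $S\subset\Omega$, point by point, such that:
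no $\xi_\lambda$ in the sequence vanishes on $S$; all timelike separated pairs
in $S$ are regular; and each point of $S$ forms a regular pair with almost
every point timelike separated from it. Each choice has to avoid only a set of
measure zero. Let $\Omega'$ be the set of points that form a regular pair with
every timelike separated point of $S$. It has full measure in $\Omega$ and
contains $S$.

Fix affinely independent $y_0,\dots,y_n\in S$ and put
$c_\lambda=\sum_i|\xi_\lambda(y_i)|$. After passing to a further subsequence,
$\xi_\lambda/c_\lambda$ converges at these points. Convergence now propagates.
Suppose that it holds at $n$ points $z_i\in S$ that are timelike separated from
$x\in\Omega'$, and that the $z_i-x$ form a basis. Then Eq.~(\ref{cons}) is a
linear system for $\xi_\lambda(x)$ with an invertible limiting matrix. So
$\xi_\lambda(x)/c_\lambda$ converges too, and the limit $\Xi$ is determined by
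\begin{equation}\label{rigid}
\eta\big(\Xi(x)-\Xi(z_i),\,x-z_i\big)=0 .
\end{equation}
We apply this first to the points of $\Omega'$ in the common past of the $y_i$,
taking the $z_i$ among the $y_i$. We then apply it to an arbitrary
$x\in\Omega'$, taking the $z_i$ in the common past of $x$ and the $y_i$. This
is possible because that common past meets $\Omega$ in a nonempty open set.
Thus $\Xi$ is defined on all of $\Omega'$.

The same $z_i$ can be used for all $x$ near a given point of $\Omega$, so
Eq.~(\ref{rigid}) shows that $\Xi$ is the restriction of a smooth list of
vector fields on $\Omega$. The relation $\eta(\Xi(x)-\Xi(y),x-y)=0$ holds for
timelike separated pairs in $S$, and by continuity for all such pairs in
$\Omega$. Letting $y\to x$ gives $\eta(\partial_v\Xi,v)=0$ for all timelike
$v$, and hence for all $v$. This is Killing's equation for $\eta$. Finally,
$\sum_i|\Xi(y_i)|=1$. Therefore:

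\result{Proposition 2}{Every sequence $\lambda\to0$ has a subsequence along
which $\xi_\lambda/c_\lambda$, for suitable $c_\lambda>0$, converges almost
everywhere in $\Omega$ to a nonzero list $\Xi$ of Minkowski Killing vectors.
In particular, $\Xi$ is affine in $x$.}

\subsection{The growth of the Killing vectors}

Fix a ball $B$ with closure in $\Omega$. For a measurable vector function $v$
that is nonzero almost everywhere on $B$, let $\mu(v)>0$ be the unique solution
of
\begin{equation}\label{mu}
\frac1{|B|}\int_B\frac{|v|}{\mu+|v|}\,d^nx=\frac12 .
\end{equation}
This size is positively homogeneous. By dominated convergence it is continuous
under almost everywhere convergence within this class of functions. Hence, on
the finite-dimensional space of affine maps, it is comparable to the norm
$|\Xi(0)|+|d\Xi|$. That norm does not increase when $\Xi(x)$ is replaced by
$\Xi(\delta x)$ with $0<\delta\le1$. So $\mu(\Xi(\delta\,\cdot))\le
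c_0\,\mu(\Xi)$, with a constant $c_0\ge1$ {\em independent of} $\delta$. Since
$\xi_{\delta\lambda}(x)=\xi_\lambda(\delta x)$ and $\delta B\subset\Omega$,
Proposition 2 gives
\begin{equation}
\limsup_{\lambda\to0}\frac{\mu(\xi_{\delta\lambda})}{\mu(\xi_\lambda)}\le c_0
\qquad\hbox{for every }\delta\in(0,1].
\end{equation}
From now on $\lambda=2^{-j}$, $j\to\infty$. Taking $\delta=2^{-l}$ and
iterating, we find
$\limsup_j j^{-1}\ln\mu(\xi_\lambda)\le l^{-1}\ln c_0$ for every $l$. Thus
\begin{equation}
\mu(\xi_\lambda)\le\lambda^{-o(1)},
\end{equation}
by which we mean that it is $O(\lambda^{-\epsilon})$ for every $\epsilon>0$.

By Eq.~(\ref{mu}), $|\xi_\lambda|\le2\mu(\xi_\lambda)$ on at least a quarter of
$B$. By Proposition 1 with $y=0$, this part of $B$ contains, for small
$\lambda$, a point $x_\lambda$ at which $u_\lambda=u_\lambda(x_\lambda,0)$ is
defined and has components bounded independently of $\lambda$. (If
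$\xi\equiv0$, Proposition 1 alone provides the point.) Let $\gamma_\lambda$ be
a maximizer from $x_\lambda$ to $0$, stopped where it first leaves $M_\lambda$.
Scaled back, it is a timelike geodesic of $M$ of length $O(\lambda)$. It
converges to a point outside $M$, so it cannot be continued in $M$. Regarding
$u_\lambda$ as a $g$-unit vector at $\lambda x_\lambda$, we obtain, for any
choice of $B$,
\begin{equation}\label{key}
L(u_\lambda)=O(\lambda),\qquad N(u_\lambda)\le\lambda^{-o(1)} .
\end{equation}
Then $L(u_\lambda)N(u_\lambda)^q\to0$ for every $q$, and we arrive at the
following criterion.

\result{Theorem 1}{Let $M$ be a connected smooth Lorentzian manifold with a
finite list of Killing vectors. If there are constants $c>0$ and $q\ge0$ such
that $L(u)\ge c\,N(u)^{-q}$ for all unit timelike $u$, then $M$ is
$C^0$-inextendible.}

Timelike geodesically complete spacetimes satisfy the hypothesis with $q=0$, so
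this contains the completeness criterion of \cite{GLS,MS} for smooth metrics.

\section{Solutions with Kasner Ends}

It costs nothing to treat a larger family. Let $m\ge3$, let $H$ be a constant
Lorentzian $m\times m$ matrix, and let $K$ be a real matrix with $HK$ symmetric
and $\tr K=\tr K^2=1$. On $(0,r_g)\times(\R^m/\Gamma)$, where $\Gamma$ is any
discrete group of translations, consider
\begin{equation}\label{gen}
ds^2=dr^2+G_{ij}(r)\,dx^idx^j,\qquad G=Q^{2/m}\,H\,P^{\,2K-2/m},
\end{equation}
with $P$, $Q$, $r_g$ as before, but now $\alpha^2=2m\Lambda/(m-1)$. Since
$P'/P=1/Q$, the matrix $\Sigma=\frac12G^{-1}G'$ equals
$(K-1/m)/Q+Q'/(mQ)$. Using $Q''=-\alpha^2Q$ and $Q'^2=1-\alpha^2Q^2$, one
finds $\Sigma'+(\tr\Sigma)\Sigma=-\alpha^2/m$ and
$\tr\Sigma'+\tr\Sigma^2=-\alpha^2/m$, which are the vacuum equations with
cosmological constant $\Lambda$. For $m=3$ and diagonal matrices we recover
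Eq.~(\ref{lcc}). The family also contains the higher-dimensional static
solutions \cite{GP} and the rotating cylindrical exteriors of Lewis type
\cite{Rot}, for which $K$ may have complex eigenvalues $k_i$.

If all ${\rm Re}\,k_i\ge0$, then
\begin{equation}
1=\sum({\rm Re}\,k_i)^2-\sum({\rm Im}\,k_i)^2\le\sum({\rm Re}\,k_i)^2
\le\Big(\sum{\rm Re}\,k_i\Big)^2=1 ,
\end{equation}
so the spectrum is $(1,0,\dots,0)$. For any other spectrum some eigenvalue has
negative real part. As the norm of a matrix bounds its spectral radius,
$\|G\|$ then grows at least like a negative power of $r$ as $r\to0$. For
$\Lambda>0$ the same holds at $r_g$, with $K$ replaced by $2/m-K$, as in
Eq.~(\ref{refl}). For $\Lambda\le0$ and $r\to\infty$ we have
$\|G\|\ge|\det G|^{1/m}=c\,Q^{2/m}\ge c\,r^{2/m}$.

Define the $1$-Lipschitz function $d=\min(r,r_g-r)$ for $\Lambda>0$, and
$d=\min(r,1/r)$ for $\Lambda\le0$. If no end has spectrum $(1,0,\dots,0)$,
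there are $\beta,\beta'>0$ such that
\begin{equation}\label{G}
\|G\|\ge c\,d^{-\beta},\qquad \|G^{-1}\|\le c\,d^{-\beta'} .
\end{equation}
The second bound is immediate from Eq.~(\ref{gen}) and holds for every $K$.

Take the Killing vectors $\partial_i$, a unit timelike vector $u$, and write
$N=N(u)$. By Eq.~(\ref{Nbound}), the conserved momenta $J_i=g(\partial_i,u)$
are at most $N$ in absolute value, and $\|G\|\le cN^2$ at the initial point.
So the initial value of $d$ is $d_0\ge cN^{-2/\beta}$. Along the geodesic,
\begin{equation}
\dot x^i=G^{ij}J_j,\qquad \dot r^2=-1-G^{ij}J_iJ_j\le c\,N^2d^{-\beta'} .
\end{equation}
As long as $d\ge d_0/2$, the radius stays in a compact interval and the
velocity is bounded, so the geodesic can be continued. Hence
\begin{equation}\label{life}
L(u)\ge c\,d_0^{\,1+\beta'/2}N^{-1}\ge c\,N^{-q},\qquad q=1+(2+\beta')/\beta .
\end{equation}
Theorem 1 now yields:

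\result{Theorem 2}{Suppose that the spectrum of $K$ is not $(1,0,\dots,0)$ and,
if $\Lambda>0$, that the spectrum of $2/m-K$ is not $(1,0,\dots,0)$ either.
Then the spacetime {\rm(\ref{gen})} is $C^0$-inextendible. In particular, so is
every LCC solution without a flat end.}

The first bound in Eq.~(\ref{G}) was used only at the initial point. Therefore,
{\em for an LCC solution with a flat end, Eq.~{\rm(\ref{life})} still holds for
all $u$ based outside any fixed collar of that end}.

\section{Solutions with a Conical End}

Here the Killing vectors stay bounded at the end, and Theorem 1 does not apply.
Suppose that an LCC solution with a conical end has a continuous extension. We
keep the notation of Sec.~III, with $\xi=(\partial_t,\partial_z,
\partial_\varphi)$, and pass to subsequences of $\lambda=2^{-j}$ when needed.
We shall show that the rescaled chart of the extension agrees in the limit with
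the coordinates $f$ of Sec.~II\,C, up to affine maps, and deduce that
$\Theta=2\pi$. The map $f$ is multivalued. Its branches differ by rotations of
$\zeta$ through multiples of $\Theta$ and by translations of $w$.

{\bf Step 1. Localization.} By Eq.~(\ref{key}) and the last remark of Sec.~IV,
$\gamma_\lambda$ starts in $\rho\le\rho_0/2$ for small $\lambda$. Since
$|E|L\le\lambda^{1-o(1)}$, Eq.~(\ref{speed}) shows that it stays in the collar.
Being incomplete, it ends at $\rho=0$. So both $\rho$ and the variation of $t$
along it are at most $\lambda^{1-o(1)}$.

Given a compact set ${\cal C}\subset\Omega$, choose the closure of $B$ in the
past of all its points. By Eq.~(\ref{straight}), $\gamma_\lambda$ passes
through a point of $\Omega$ close to $0$ that lies in the future of all of
${\cal C}$. Each point of ${\cal C}$ thus lies on a broken timelike line in
$M_\lambda$ that joins two points of $\gamma_\lambda$. Along this line $t$ is
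monotone. Using Eq.~(\ref{speed}) again, we conclude that $\rho$ and the
oscillation of $t$ on ${\cal C}$ are at most $\lambda^{1-o(1)}$.

{\bf Step 2. The coordinates along maximizers.} Let $\gamma$ be a maximizer
from $x\in\Omega$ to any $y\gg x$, followed until it first leaves $M_\lambda$.
All estimates will be uniform for $(x,y)$ in compact sets. By
Eq.~(\ref{straight}), an initial arc of fixed positive $g_\lambda$-length lies
in a compact subset of $\Omega$. So $\gamma$ is a timelike geodesic, and
Step 1 applied to this arc gives $|E|\le\lambda^{-o(1)}$. Its $g$-length is
$O(\lambda)$. It therefore stays in $\rho\le\lambda^{1-o(1)}$, and can leave
$M_\lambda$ only by reaching $\rho=0$.

Put $F=f/\lambda$, continued along $\gamma$, and let $s$ be the
$g_\lambda$-arclength. The geodesic equation gives
$d^2F/ds^2=O(\lambda\rho E^2)$, and the normalization gives
$\eta(dF/ds,dF/ds)=-1+O(\rho^2E^2)$. Hence
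\begin{equation}\label{aff}
F(\gamma(s))=F(x)+sv+O(\lambda^{2-o(1)}),\qquad
|v|\le\lambda^{-o(1)},\qquad \eta(v,v)=-1+o(1).
\end{equation}
Fix a branch of $F$ on compact subsets of the convex set $\Omega$. For $x\ll y$
in $\Omega$, Eqs.~(\ref{straight}) and (\ref{aff}) imply
\begin{equation}\label{interval}
\eta\big(F(y)-F(x),F(y)-F(x)\big)=\eta(y-x,y-x)+o(1).
\end{equation}

{\bf Step 3. Normalization.} Choose affinely independent points
$y_0\ll y_1\ll\dots\ll y_4$ in $\Omega$, and let $D_\lambda$ be the linear map
that sends $y_i-y_0$ to $F(y_i)-F(y_0)$. By Eq.~(\ref{interval}) and
polarization, $\eta_\lambda=D_\lambda^T\eta D_\lambda\to\eta$. By
Eq.~(\ref{aff}), $\|D_\lambda\|\le\lambda^{-o(1)}$, and the same bound holds
for $D_\lambda^{-1}=\eta_\lambda^{-1}D_\lambda^T\eta$. Define
\begin{equation}\label{Phi}
\Phi_\lambda=y_0+D_\lambda^{-1}\big(F-F(y_0)\big),
\end{equation}
so that $\Phi_\lambda(y_i)=y_i$. For $x\in\Omega$ in the common past of the
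$y_i$, Eq.~(\ref{interval}) gives the five $\eta_\lambda$-intervals between
$\Phi_\lambda(x)$ and the $y_i$ up to $o(1)$. Their differences form an
invertible linear system for $\Phi_\lambda(x)$, and so $\Phi_\lambda(x)\to x$.
For any other $x\in\Omega$ we repeat the argument with five points in the
common past of $x$ and the $y_i$. Thus $\Phi_\lambda\to{\rm id}$ locally
uniformly on $\Omega$.

Along a maximizer as in Step 2, both $\gamma(s)$ and $\Phi_\lambda(\gamma(s))$
are affine in $s$ up to $o(1)$, and they agree up to $o(1)$ on the initial arc.
Therefore
\begin{equation}\label{id}
\Phi_\lambda(\gamma(s))=\gamma(s)+o(1)
\end{equation}
for as long as $\gamma$ stays in $M_\lambda$. The affine map (\ref{Phi}) takes
the axis $\zeta=0$ to a two-plane $\Pi_\lambda$. The curves $\gamma_\lambda$
reach the axis at points tending to $0$. By Eq.~(\ref{id}) we may therefore
assume that $\Pi_\lambda$ converges to a two-plane $\Pi$ through $0$.

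{\bf Step 4. Continuation around the axis.} For $x\in\Omega\setminus\Pi$ let
$W_x$ be the open set of $y\gg x$ for which $[x,y]$ misses $\Pi$. For $y$ in a
compact subset of $W_x$ and small $\lambda$, Eq.~(\ref{id}) shows that a
maximizer from $x$ to $y$ cannot reach the axis. Hence $y\in M_\lambda$, and
$y$ lies in the collar. The maximizers are uniformly close to the segments, so
continuing $\Phi_\lambda$ along either gives the same continuous branch, and
this branch tends to the identity locally uniformly on $W_x$. The sets $W_x$
cover $\R^4\setminus\Pi$: given $y\notin\Pi$, choose $x\ll y$ in $\Omega$
outside the hyperplane spanned by $y$ and $\Pi$.

Two branches on a ball differ by an affine map. If both tend to the identity,
so does this map. Covering a path by finitely many balls, we conclude that
{\em every path in $\R^4\setminus\Pi$ starting in $\Omega$ eventually lies in
$M_\lambda$, and the continuation of $\Phi_\lambda$ along it tends to the
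identity, uniformly near the path}.

{\bf Step 5. The angle is at most $2\pi$.} Take a loop based at
$x\in\Omega\setminus\Pi$ that links $\Pi$ once, and let $\Delta_\lambda$ be the
change of $\theta$ along it. This is an integer multiple of $\Theta$, and is
zero if $\Theta=\infty$. After the loop, $\Phi_\lambda$ has changed by an
affine map that tends to the identity. The linear part of this map has
eigenvalues $1,1,e^{\pm i\Delta_\lambda}$, so $\cos\Delta_\lambda\to1$.

Choose affine maps $\omega_\lambda\to\omega$ from $\R^4$ onto $\R^2$ with zero
sets $\Pi_\lambda$ and $\Pi$. The polar angle of
$\omega_\lambda\circ\Phi_\lambda$ changes along the loop by $\pm2\pi+o(1)$.
Now $\zeta$ is obtained from $\omega_\lambda\circ\Phi_\lambda$ by an invertible
real linear map. Such a map acts monotonically on directions and takes opposite
directions to opposite ones. Hence $\pi<|\Delta_\lambda|<3\pi$. It follows that
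$|\Delta_\lambda|\to2\pi$, and so $\Theta\le2\pi$.

{\bf Step 6. The angle is not less than $2\pi$.} Suppose that $\Theta<2\pi$.
Fix $x\in\Omega\setminus\Pi$, and for each $\lambda$ measure $\theta$ from its
value at $x$. Write
$\zeta/\lambda=(\chi_\lambda+i\psi_\lambda)\circ\Phi_\lambda$, where
$\chi_\lambda$ and $\psi_\lambda$ are real affine functions. They vanish on
$\Pi_\lambda$, and their differentials are spacelike and
$\eta_\lambda$-orthonormal.

The hyperplane $\psi_\lambda=0$ contains $\Pi_\lambda$ and $\Phi_\lambda(x)$,
so it tends to the hyperplane ${\cal H}$ spanned by $\Pi$ and $x$. Since
${\cal H}$ contains $0$ and $x$, it is timelike. Therefore the unit normals
$\nu_\lambda$, defined by $d\psi_\lambda=\eta_\lambda(\nu_\lambda,\cdot)$, are
bounded. The Euclidean norm of the unit covector $d\chi_\lambda$ is bounded
below, so there are bounded vectors $v_\lambda$ with
$d\chi_\lambda(v_\lambda)=1$. Subtracting bounded multiples of $\nu_\lambda$,
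we arrange that $d\psi_\lambda(v_\lambda)=0$. With $o_\lambda\in\Pi_\lambda$
tending to $0$, put
\begin{equation}
y_\lambda^\pm=o_\lambda+\cos(\Theta/2)\,v_\lambda\pm\sin(\Theta/2)\,\nu_\lambda .
\end{equation}
These two values of $\Phi_\lambda$ correspond to the same $t$ and $w$, and to
$\zeta=\lambda e^{\pm i\Theta/2}$. Along a subsequence they converge to points
$y^\pm$ on opposite sides of ${\cal H}$, because $\sin(\Theta/2)>0$.

The segments $[x,y^\pm]$ meet ${\cal H}$ only at $x$, so they miss $\Pi$.
Continue $\Phi_\lambda$ along them. By Step 4 and the Brouwer degree, there are
points $x^\pm_\lambda\to y^\pm$ with
$\Phi_\lambda(x^\pm_\lambda)=y^\pm_\lambda$. The image of $[x,x_\lambda^\pm]$
is uniformly close to the segment $[\Phi_\lambda(x),y^\pm_\lambda]$, and hence
homotopic to it in the complement of $\Pi_\lambda$. Along that segment $\zeta$
moves linearly from the positive real axis to $\lambda e^{\pm i\Theta/2}$, and
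$\Theta/2<\pi$. So $\theta=\pm\Theta/2$ at $x^\pm_\lambda$. The two points have
the same $t,w,\rho$, and their angles differ by $\Theta$. They are thus the
same point of $M$, although they are distinct points of the chart. This
contradiction proves:

\result{Proposition 3}{An LCC solution with a conical end of angle
$\Theta\neq2\pi$, finite or infinite, is $C^0$-inextendible.}

\section{Solutions with Regular Axes and Black Membranes}

It remains to consider the cases (\ref{list}). We shall verify the hypothesis
of Theorem 1 for their analytic extensions.

{\bf Case $\alpha$) $\Theta=2\pi$}: We add the axis, to which the three Killing
vectors extend. If $u$ is based in $\rho\le\rho_0/2$, then Eq.~(\ref{speed})
and $|E|\le cN(u)$ give $L(u)\ge c/N(u)$. For all other $u$ we have
Eq.~(\ref{life}). So the completed spacetime is $C^0$-inextendible.

{\bf Case $\beta$) $\sigma=1/2$, $\Lambda=0$}: The solution is the product of a
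Rindler wedge with a complete flat surface. Replacing the wedge by the
Minkowski plane, we obtain a geodesically complete extension.

{\bf Case $\gamma$) $\sigma=1/2$, $\Lambda\ne0$, or $\sigma=-1/2$,
$\Lambda>0$}: The second case reduces to the first by Eq.~(\ref{refl}). As
shown in \cite{SWPS}, the substitution $X=\cos^{2/3}(\alpha r/2)$ brings the
metric, up to a constant factor, to the form
\begin{equation}\label{memb}
ds^2=-b\,dT^2+b^{-1}dX^2+X^2(dY^2+dZ^2),\qquad b(X)=\pm\big(X^{-1}-X^2\big),
\end{equation}
with the sign of $\Lambda$. For $\Lambda<0$ this is the black membrane
\cite{CZ}.

The only positive zero of $b$ is the simple zero $X=1$. Let $b_1=b'(1)$, and
let ${\cal W}$ be the analytic solution of $b\,{\cal W}'=b_1{\cal W}$ on
$(0,\infty)$ with ${\cal W}'(1)=1$. It vanishes at $X=1$ and has
${\cal W}'>0$. In the Kruskal coordinates $UV={\cal W}(X)$, $|V/U|=e^{b_1T}$,
the metric is
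\begin{equation}
ds^2={\cal A}(X)\,dU\,dV+X^2(dY^2+dZ^2),\qquad
{\cal A}=\frac{4b}{b_1^2{\cal W}}\ne0 .
\end{equation}
We take the whole region of the $(U,V)$-plane in which $0<X<\infty$. The
Killing vectors $\partial_Y$, $\partial_Z$ and
$\partial_T=\frac12b_1(V\partial_V-U\partial_U)$ are defined everywhere on it.

Let $E$ be the energy and $J$ the modulus of the transverse momentum of a unit
timelike geodesic. Then
\begin{equation}\label{rad}
\dot X^2=E^2-b\,(1+J^2/X^2),\qquad {\cal A}\,\dot U\dot V=-1-J^2/X^2 .
\end{equation}
Using the second relation, the Euler--Lagrange equations become
\begin{equation}
\frac{d}{ds}({\cal A}\dot U)={\cal B}\,U,\qquad
\frac{d}{ds}({\cal A}\dot V)={\cal B}\,V,\qquad
{\cal B}=\frac1{{\cal W}'}\left[\frac{2J^2}{X^3}
-\frac{{\cal A}'}{{\cal A}}\Big(1+\frac{J^2}{X^2}\Big)\right].
\end{equation}
While $X$ stays in a compact subinterval of $(0,\infty)$, these are linear
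equations with bounded coefficients, so the geodesic can be continued.

By Eq.~(\ref{Nbound}), at the initial point $|E|,J,X\le cN$ and $|b|\le N^2$.
Hence also $1/X\le|b|+X^2\le cN^2$. As long as $X$ stays within a factor of two
of its initial value, Eq.~(\ref{rad}) bounds $|\dot X|$ by a fixed power of
$N$, up to a constant. So $L(u)\ge cN(u)^{-q}$ for some $q$, and the Kruskal
spacetime is $C^0$-inextendible. For $\Lambda<0$ and toroidal sections this
conclusion is also contained in \cite{Gu1}.

Every LCC solution has either no flat end, a conical end, or a horizon.
Combining these three cases with Theorem 2 and Proposition 3, we obtain our
main result.

\result{Theorem 3}{For all $\Lambda$, $\sigma$, $C$, $\ell_z$ and
$\ell_\varphi$, the LCC spacetime {\rm(\ref{lcc})} has a continuous extension
if and only if it is one of the cases {\rm(\ref{list})}, with $\Theta$ given by
Eq.~{\rm(\ref{Theta})}. In each of these cases it has an analytic vacuum
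extension that is itself $C^0$-inextendible.}

\section{Conclusions}

We have determined which of the Levi-Civita solutions with cosmological
constant can be extended with a continuous metric, and found that continuous
extendibility is equivalent to analytic extendibility. According to the Petrov
classification of \cite{SWPS}, the cases (\ref{list}) are of type $D$ for
$\Lambda\ne0$ and flat for $\Lambda=0$. Thus every solution of type $I$ is
$C^0$-inextendible. Finite curvature at an end, on the other hand, is not
sufficient for an extension. In \cite{SWPS} the solutions with $\sigma=1/4$ and
$\sigma=1$ were counted among those to be extended beyond $r=r_g$. By
Theorem 3 this is possible for only one value of the relevant period, and never
for $\sigma=1/4$ when $z$ ranges over the real line.

The criterion of Sec.~III uses neither the field equations nor the causal
character of the singularity, and it has also given the inextendibility of the
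rotating and higher-dimensional solutions of Theorem 2. It does not decide the
rotating solutions for which $K$ has spectrum $(1,0,\dots,0)$ but is not
diagonalizable. Their Killing vectors diverge only logarithmically at $r=0$,
and it would be interesting to know whether they admit continuous extensions.

\end{document}
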